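\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\g}{\mathfrak{g}}\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\w}{\omega}\newcommand{\ep}{\varepsilon}\newcommand{\we}{\wedge}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\pro}[2]{\par\bigbreak\noindent{\bf #1\enspace}{\sl #2}\par\medskip}
\newcommand{\pr}{\noindent{\sl Proof.\quad}}
\newcommand{\qed}{\quad$\square$\par\medbreak}
\begin{document}\parskip2pt\parindent15pt

\begin{center}
{\LARGE\bf Complex ideals in six-dimensional\\[4pt] nilpotent Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{15pt}

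\noindent{\bf Abstract.} We give a short proof of Salamon's theorem that exactly
eighteen real 6-dimensional nilpotent Lie algebras carry a complex structure.
The complex structure is used to find an abelian ideal of codimension two, and
what remains is linear algebra with $2\times2$ matrices.\vspace{5pt}

\noindent AMS: 17B30, 53C15, 53C30.

\subsection*{Introduction}

Let $\g$ be a real nilpotent Lie algebra (NLA). A complex structure on $\g$ is a
linear mapping $J\colon\g\to\g$ with $J^2=-1$ and
\begin{equation}\label{Nij}
[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY],\qquad X,Y\in\g.
\end{equation}
It turns every nilmanifold with Lie algebra $\g$ into a complex manifold. The
6-dimensional NLAs possessing such a structure were determined by Salamon
\cite[Theorems 3.1--3.3, Proposition 3.4]{S}. Our purpose is to prove this
classification again by a simpler method. We do not discuss the estimates for
moduli spaces that are also found in \cite{S}.

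The original argument adapts a real basis to $J$ in one of two ways, and for
each value of the first Betti number solves the integrability equations for the
structure constants, with the help of conformal geometry in 4 dimensions. A
second route starts from complex structure equations. Those of nilpotent type
were studied by Cordero, Fern\'andez, Gray and Ugarte \cite{CFGU}, and Ugarte
\cite{U} gave reduced equations for both the nilpotent and non-nilpotent types.
The real algebra must then be recognized from the complex parameters, as is done
in \cite{CP,COUV}. Closer to us in spirit are Rollenske \cite{R}, who recovers a
large part of the classification by studying $J$-invariant subspaces, and
Latorre, Ugarte and Villacampa \cite{LUV}, who work with the ascending central
series.

We show directly that a 6-dimensional NLA with a complex structure has an abelian
ideal of codimension two, and belongs to one of two families. As in \cite{S}, an
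algebra is denoted by the list $(de^1,\ldots,de^6)$, with $jk$ or $e^{jk}$
standing for $e^j\we e^k$. For $\ep\in\{0,1\}$, the families are
\begin{align}
\fn(\ep)&=(0,\,0,\,\ep12,\,13,\,23,\,14+25),\label{n}\\
\g(\ep,L)&=(0,\,0,\,0,\,\ep12,\,\sigma,\,\tau),\qquad
L=\spn{\sigma,\tau}\subseteq\spn{13,14,23,24}.\label{g}
\end{align}
Here $\sigma,\tau$ may be dependent, and only their span $L$ matters. In both
families $d^2=0$ is immediate. The division is the familiar one between
non-nilpotent and nilpotent complex structures \cite{CFGU,U}. The gain is that no
general structure equations have to be solved, and that the sixteen algebras of
the second kind come from a single list of normal forms for $L$ and a single
construction of $J$.

In \S1 we record two consequences of \eqref{Nij}, and in \S2 we derive
\eqref{n} and \eqref{g} from them. The classification is stated and proved in
\S3, and an appendix checks that the eighteen algebras are distinct. No
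classification of NLAs is assumed, even in dimension 4.

\subsection*{1. Complex ideals}

In this section $\g$ is an NLA with a complex structure $J$. We write $\g^0=\g$
and $\g^{k+1}=[\g,\g^k]$. A subspace is {\sl complex} if it is $J$-invariant, and
a {\sl complex line} is a complex subspace of real dimension 2. All dimensions are
real. A complex ideal and its quotient both inherit complex structures.

Nilpotency enters through the following fact. If $\fa$ is a non-zero ideal, the
sequence $\fa,\ [\g,\fa],\ [\g,[\g,\fa]],\ldots$ reaches zero. Hence
$[\g,\fa]\ne\fa$, and $\fa$ contains a non-zero central element of $\g$.

The results of this section are known. The first is a standard device (compare
\cite{R,BMT}), and the second is dual to \cite[Corollary 1.4]{S}.

\pro{Lemma 1.1}{If $X$ is central then $\ad JX$ commutes with $J$, so that
$[\g,JX]$ is complex. A complex line that is an ideal is central.}

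\pr For central $X$, equation \eqref{Nij} reads $[JX,JY]=J[JX,Y]$. If the complex
line $\fa$ is an ideal, then $\fa=\spn{X,JX}$ with $X$ central. So
$[\g,\fa]=[\g,JX]$ is a proper complex subspace of $\fa$, and is zero.\qed

\pro{Lemma 1.2}{If $\g\ne0$, the complex ideal $\g^1+J\g^1$ is proper.}

\pr Suppose that $\g=\g^1+J\g^1$. If $\g=\g^k+J\g^k$, then \eqref{Nij} applied to
$X,Y\in\g^k$ shows that $\g^1\subseteq\g^{k+1}+J\g^{k+1}$, whence
$\g=\g^{k+1}+J\g^{k+1}$. By induction, $\g=0$.\qed

\pro{Corollary 1.3}{If $\g$ is non-abelian of dimension 4, its centre is a
complex line containing $\g^1$.}

\pr By the two lemmas, $\g^1+J\g^1$ is a central complex line. The centre of a
non-abelian algebra has codimension at least 2.\qed

\subsection*{2. Adapted bases}

Now let $\g$ be a 6-dimensional NLA with a complex structure $J$. We use the
convention $d\alpha(X,Y)=\alpha([X,Y])$ for $\alpha\in\g^*$, and $\{e^j\}$ denotes
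the basis dual to $\{e_j\}$. The opposite sign convention amounts to replacing
each $e_j$ by $-e_j$.

\pro{Proposition 2.1}{If no complex line is an ideal of $\g$, then $\g$ is
isomorphic to $\fn(0)$ or $\fn(1)$.}

\pr The ideal $\fb=\g^1+J\g^1$ cannot have dimension 0 or 2, so it has dimension
4 by Lemma~1.2. It is abelian, since otherwise its centre, which is an ideal of
$\g$, would be a complex line by Corollary~1.3.

Take a non-zero $X\in\fb$ that is central in $\g$, and put $Y=JX$ and $P=[\g,Y]$.
As $\ad Y$ commutes with $J$ and vanishes on $\fb$, the space $P$ is complex of
dimension at most 2. It does not lie in $\spn{X,Y}$, because $\spn{X,Y}$ is not an
ideal. Thus
\[\fb=\spn{X,Y}\oplus P.\]
Nilpotency of $\g/\R X$ implies that the ideal $\fk=\R X+[\g,\fb]$ is smaller than
$\fb$, so $\fk=\R X\oplus P$. It also implies that $\fk/\R X$ meets the centre of
$\g/\R X$, so there is a non-zero $Z\in P$ with $[\g,Z]\subseteq\R X$.

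Choose $e_1$ with $[e_1,Y]=Z$, and let $e_2=Je_1$. Then
$\g=\spn{e_1,e_2}\oplus\fb$ and $[e_2,Y]=JZ$. Write $[e_1,Z]=cX$ and
$[e_2,Z]=bX$. Since $[e_1,e_2]\in\fb$ commutes with $Y$, the Jacobi identity gives
$[e_1,JZ]=[e_2,Z]=bX$. Now \eqref{Nij}, applied to $e_1$ and $Z$, becomes
\[[e_2,JZ]=cX+2bY.\]
The left-hand side is in $\fk$ and $Y$ is not, so $b=0$. Also $c\ne0$, since $P$ is
not an ideal. In the basis $(e_3,e_4,e_5,e_6)=(Y,Z,JZ,cX)$ of $\fb$, the non-zero
brackets of $e_1,e_2$ with $\fb$ are therefore
\[[e_1,e_3]=e_4,\qquad[e_2,e_3]=e_5,\qquad[e_1,e_4]=[e_2,e_5]=e_6.\]
Adding elements of $\fb$ to $e_1,e_2$ preserves these relations, and changes
$[e_1,e_2]$ by an arbitrary element of $[\g,\fb]=\spn{e_4,e_5,e_6}$. So we may
assume that $[e_1,e_2]=ae_3$. If $a=0$ we have $\fn(0)$. If not, multiplying
$e_3,\ldots,e_6$ by $a$ gives $\fn(1)$.\qed

\pro{Proposition 2.2}{If some complex line $\fa$ is an ideal of $\g$, then $\g$ has
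a basis in which it takes the form $\g(\ep,L)$, with $\fa=\spn{e_5,e_6}$. When
$\ep=1$, the ideal $\fb=\spn{e_3,e_4,e_5,e_6}$ is also complex.}

\pr By Lemma~1.1, $\fa$ is central. Let $e_5,e_6$ be a basis of it. We need to
extend this to a basis of $\g$ for which
\begin{equation}\label{need}
[e_1,e_2]=\ep e_4,\qquad[e_3,e_4]=0,\qquad[\g,\fb]\subseteq\fa.
\end{equation}

Suppose that $\g/\fa$ is non-abelian, and let $\fb$ be the inverse image of its
centre, so that $[\g,\fb]\subseteq\fa$. By Corollary~1.3, $\fb$ is complex of
dimension 4 and contains $\g^1$. Let $e_1,e_2$ span a complement of $\fb$. Then
$e_4=[e_1,e_2]$ lies in $\fb$ but not in $\fa$, and we complete a basis of $\fb$
with $e_3$. Since $[e_3,e_1]$ and $[e_3,e_2]$ are central, the Jacobi identity
gives $[e_3,e_4]=0$. This is \eqref{need} with $\ep=1$.

Suppose instead that $\g^1\subseteq\fa$. We claim that $[\g,e_3]=\g^1$ for some
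$e_3\notin\fa$. This is clear if $\dim\g^1\le1$. Otherwise, take independent
brackets $[A,B]$ and $[C,D]$. If none of $A,B,C,D$ will serve as $e_3$, then the
bracket of $A$ or $B$ with $C$ or $D$ lies in both $\R[A,B]$ and $\R[C,D]$, and so
vanishes. In that case $e_3=A+C$ will serve. (The claim is analogous to Knoche's
theorem on $p$-groups of breadth one \cite{K}.)

The centralizer of $e_3$ has dimension at least 4, so it contains some
$e_4\notin\spn{e_3,e_5,e_6}$. Complete the basis with $e_1,e_2$. Since $[e_1,e_2]$
belongs to $[\g,e_3]=\spn{[e_1,e_3],[e_2,e_3]}$, we can make it vanish by adding
multiples of $e_3$ to $e_1$ and $e_2$. This is \eqref{need} with $\ep=0$.\qed

\subsection*{3. The eighteen algebras}

We label the algebras as in \cite{CFGU,U}.

\pro{Theorem 3.1 (Salamon)}{A 6-dimensional NLA has a complex structure if and only
if it is isomorphic to one of
\[\begin{array}{ll}
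\h_1=(0,0,0,0,0,0),&\h_{10}=(0,0,0,12,13,14),\\
\h_2=(0,0,0,0,12,34),&\h_{11}=(0,0,0,12,13,14+23),\\
\h_3=(0,0,0,0,0,12+34),&\h_{12}=(0,0,0,12,13,24),\\
\h_4=(0,0,0,0,12,14+23),&\h_{13}=(0,0,0,12,13+14,24),\\
\h_5=(0,0,0,0,13+42,14+23),\quad&\h_{14}=(0,0,0,12,14,13+42),\\
\h_6=(0,0,0,0,12,13),&\h_{15}=(0,0,0,12,13+42,14+23),\\
\h_7=(0,0,0,12,13,23),&\h_{16}=(0,0,0,12,14,24),\\
\h_8=(0,0,0,0,0,12),&\h_{19}^-=(0,0,0,12,23,14-35),\\
\h_9=(0,0,0,0,12,14+25),&\h_{26}^+=(0,0,12,13,23,14+25).
\end{array}\]
No two of these are isomorphic. On $\h_2,\h_4,\h_5,\h_6$, every complex structure
preserves the space of closed 1-forms.}

Two lemmas precede the proof. Put $U=\spn{e^1,e^2}$ and $W=\spn{e^3,e^4}$, so that
$L\subseteq U\we W$. Each element of $L$ is uniquely of the form
$u\we e^4+v\we e^3$ with $u,v\in U$, and we denote it by $(u,v)$. Let $r$ be the
dimension of the space of those $u$ that occur.

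The first lemma is an instance of the reduction of a matrix pencil. Its treatment
of $r=2$ by an endomorphism modulo scalars also appears in Bazzoni and Mu\~noz
\cite{BM}.

\pro{Lemma 3.2}{By a change of basis preserving $\fa=\spn{e_5,e_6}$ and
$\fb=\spn{e_3,\ldots,e_6}$, any $\g(\ep,L)$ can be brought to the form in which $L$
is one of the twelve spaces in the following table. The last two columns identify
the resulting algebras.}

\[\begin{array}{|c|l|c|c|}\hline
r&\qquad L&\g(0,L)&\g(1,L)\\\hline
0&0&\h_1&\h_8\\
0&\spn{13}&\h_8&\h_6\\
0&\spn{13,\ 23}&\h_6&\h_7\\\hline
1&\spn{14}&\h_8&(0,0,0,12,14,0)\\
1&\spn{14+23}&\h_3&\h_9\\
1&\spn{13,\ 14}&\h_6&\h_{10}\\
1&\spn{13,\ 14+23}&\h_4&\h_{11}\\
1&\spn{13,\ 24}&\h_2&\h_{12}\\\hline
2&\spn{14,\ 24}&\h_6&\h_{16}\\
2&\spn{14,\ 13+42}&\h_4&\h_{14}\\
2&\spn{13+14,\ 24}&\h_2&\h_{13}\\
2&\spn{13+42,\ 14+23}&\h_5&\h_{15}\\\hline
\end{array}\]
\medskip

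\pr We may choose any basis of $U$. Indeed, multiplying both $e^3$ and $e^4$ by the
determinant of the change maintains $de^4=\ep e^{12}$ and does not alter $L$ as a
space of pairs. By rescaling $e^3$ and adding a multiple of it to $e^4$, we may
also replace every $(u,v)$ by $(u,\lambda v+\nu u)$, for fixed $\lambda\ne0$ and
$\nu$.

If $r=0$, then $L\subseteq U\we e^3$, which gives the first three rows.

If $r=1$, then $L$ is spanned by a pair $(u,v)$ with $u\ne0$, and possibly a second
pair $(0,v')$. If there is a second pair and $u,v'$ are independent, we can reduce
$v$ to zero, and $e^1=v'$, $e^2=u$ gives $\spn{13,24}$. Otherwise take $e^1=u$, so
that the second pair, if present, may be taken to be $e^{13}$. Either $v$ is a
multiple of $u$ and can be reduced to zero, or we can take $e^2=v$. This gives the
other four rows.

If $r=2$, then $L=\{(u,Tu):u\in U\}$ for an endomorphism $T$ of $U$, which may be
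replaced by $\lambda T+\nu$. By the real Jordan form, we can arrange that
$(Te^1,Te^2)$ is one of
\[(0,0),\qquad(0,-e^1),\qquad(e^1,0),\qquad(e^2,-e^1).\]
These give the last four rows.

For $\g(0,\spn{13+14,24})$, taking $e^3+e^4$ as a new $e^3$ turns $L$ into
$\spn{13,24}$. Every other identification needs only a permutation of the basis and
changes of sign. The three least evident are $\g(0,\spn{13,14+23})$,
$\g(0,\spn{14,13+42})$ and $\g(1,\spn{14+23})$, for which the respective new bases
are
\[\begin{array}{c}
(e^1,e^3,-e^2,e^4,e^5,e^6),\qquad(e^1,e^4,e^2,e^3,e^5,e^6),\\[3pt]
(e^2,e^1,e^6,-e^3,-e^4,-e^5).
\end{array}\]
Here $de^5,de^6$ are the listed generators of $L$, with $de^6=0$ when there is only
one.\qed

To construct complex structures we use the usual dual form of \eqref{Nij}. Complex
1-forms $\w^1,\w^2,\w^3$ that are independent together with their conjugates span
the $(1,0)$-forms of a unique $J$, and $J$ satisfies \eqref{Nij} if and only if each
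$d\w^j$ lies in the ideal generated by $\w^1,\w^2,\w^3$. The forms chosen below have
the same shape as those in \cite[\S3]{S}.

\pro{Lemma 3.3}{The algebras $\fn(\ep)$ have complex structures. So does
$\g(\ep,L)$ if $L=0$, if $L=\spn{14+23}$, or if $\dim L=2$.}

\pr Let $\w^1=e^1+ie^2$, and write $\equiv$ for congruence modulo $\w^1$. Then
$d\w^1=0$, $e^2\equiv ie^1$ and $e^{12}\equiv0$. On $\fn(\ep)$ take
$\w^2=e^4+ie^5$ and $\w^3=e^3+ie^6$, for which $d\w^2\equiv0$ and
$d\w^3\equiv ie^1\we\w^2$.

On $\g(\ep,L)$, substituting $ie^1$ for $e^2$ gives
\[de^5\equiv e^1\we\alpha,\qquad de^6\equiv e^1\we\beta,\qquad
\alpha,\beta\in W\otimes\C.\]
Every element of $W\otimes\C$ has differential $\equiv0$. Take $\w^3=e^5+ce^6$ with
$c\notin\R$, so that $d\w^3\equiv e^1\we\gamma$ where $\gamma=\alpha+c\beta$. If
$\gamma=0$, we are done by taking $\w^2=e^3+ie^4$. If $\gamma$ and $\overline\gamma$
are independent, we are done by taking $\w^2=\gamma$.

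When $L=0$ we have $\gamma=0$, and when $L=\spn{14+23}$ we have $\gamma=e^4+ie^3$.
When $\dim L=2$, the forms $\alpha,\beta$ are independent over $\R$, because the
substitution is a real linear isomorphism $U\we W\to W\otimes\C$. If they are
dependent over $\C$, then $\gamma=0$ for some non-real $c$. If not, the ratio of the
two coefficients of $\gamma$ is a M\"obius function of $c$, and is real or infinite
only on one line or circle. For any non-real $c$ off this curve, $\gamma$ and
$\overline\gamma$ are independent.\qed

\noindent{\sl Proof of Theorem 3.1.}\quad We have $\fn(1)=\h_{26}^+$, and the basis
$(e^1,e^3,e^2,e^4,-e^5,e^6)$ identifies $\fn(0)$ with $\h_{19}^-$. Each of
$\h_1,\ldots,\h_{16}$ occurs in a row of the table covered by Lemma~3.3. So all
eighteen algebras have complex structures.

Conversely, by Propositions 2.1 and 2.2 and Lemma~3.2, we need only rule out
$(0,0,0,12,14,0)$, and we may assume that $\fa$ and $\fb$ are complex. In this
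algebra $e_3$ is central, so $[\g,Je_3]$ is complex by Lemma~1.1. It lies in
$[\g,\fb]=\R e_5$, and is therefore zero. Hence $\fb=\fa\oplus\spn{e_3,Je_3}$ is
central, contrary to $[e_1,e_4]=e_5$.

If $\g$ is one of $\h_2,\h_4,\h_5,\h_6$, then $\g^1$ is central of dimension 2. Were
it not complex, Lemma~1.1 would give $[\g,JX]=0$ for all $X\in\g^1$. Then
$\g^1+J\g^1$ would be central of dimension 4, forcing $\dim\g^1\le1$. So $J$
preserves $\g^1$ and its annihilator, the space of closed 1-forms.

The algebras are shown to be distinct below.\qed

\subsection*{4. Appendix}

The centre of $\fn(\ep)$ is $\R e_6$, whereas that of $\g(\ep,L)$ contains $e_5$ and
$e_6$. This separates the two families. The first Betti number
$b_1=6-\dim\g^1$ equals $3-\ep$ for $\fn(\ep)$, and so separates $\h_{19}^-$ from
$\h_{26}^+$.

For $\g=\g(\ep,L)$, we have $b_1=6-\ep-\dim L$, and $\g^2=\ep[\g,e_4]$ has dimension
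$\ep r$. A third invariant comes from squaring 2-forms, as in \cite[\S2]{S} and
\cite{BM}. On $d(\g^*)=\spn{\ep e^{12}}\oplus L$, the equation
$\sigma\we\sigma=Q(\sigma)e^{1234}$ defines a quadratic form $Q$, which up to a
non-zero factor depends only on $\g$. Since $e^{12}\we L=0$, its type can be read off
from $L$. The outcome is as follows.
\[\begin{array}{|c|c|c|c|c|c|}\hline
b_1&\dim\g^2&Q=0&Q\sim x^2&Q\sim xy&Q\sim x^2+y^2\\\hline
6&0&\h_1&&&\\
5&0&\h_8&\h_3&&\\
4&0&\h_6&\h_4&\h_2&\h_5\\
4&1&&\h_9&&\\
3&0&\h_7&&&\\
3&1&\h_{10}&\h_{11}&\h_{12}&\\
3&2&\h_{16}&\h_{14}&\h_{13}&\h_{15}\\\hline
\end{array}\]
No two algebras share a cell, and this completes the proof of Theorem~3.1.

\end{document}
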